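\documentclass[12pt,a4paper]{article}
\usepackage[margin=1in,nohead]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[american]{babel}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage{enumerate}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\zero}{\underline{0}}

\title{The optimal constant for block partitions\\ in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Call $X\subseteq\R^d$ 1-dense if every open unit ball contains a point of $X$.
Cs\'oka proved that any two points can be joined by an $n$-step walk through $X$ whose step vectors differ pairwise by at most $2\sqrt2$.
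We prove that this constant is optimal in every dimension $d\geq2$, that is,
$$\sup_{\substack{n\geq2,\ t\in \R^d\\ X\text{ is 1-dense}}}\ \inf_{\substack{p_1,\ldots, p_{n-1}\in X\\ p_0=\zero,\ p_n=t}}\ \max_{0\leq i<j<n} \big\|(p_{i+1}-p_i)-(p_{j+1}-p_j)\big\|=2\sqrt{2}.$$
The previous lower bound was $1+\sqrt2$.
We also solve the problem in every normed plane, where the answer is twice the James constant, and in $\ell_q^d$ for $2\leq q\leq\infty$, where it is $2^{2-1/q}$.
\end{abstract}

\section{Introduction}

B\'ar\'any and Grinberg \cite{BG15} proved that a finite sequence of numbers from $[0,1]$ can always be cut into $n$ blocks of consecutive terms whose sums differ pairwise by at most 1.
In terms of partial sums, this says that one can walk along a set with small gaps in almost equal steps.
B\'ar\'any, Cs\'oka, K\'arolyi and T\'oth \cite{BCKT18} asked for the analogous bound in a normed space $E=(\R^d,\|\cdot\|)$.

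We say that $X\subseteq E$ is \emph{1-dense} if $\dist(y,X)<1$ for every $y\in E$.
A \emph{walk to $t$ through $X_1,\ldots,X_{n-1}$} is a tuple $(p_0,\ldots,p_n)$ with $p_0=\zero$, $p_n=t$ and $p_i\in X_i$ for $0<i<n$.
Following \cite{Cs25}, we measure its \emph{discrepancy} in two ways:
$$\delta=\max_{0\leq i<j<n}\big\|(p_{i+1}-p_i)-(p_{j+1}-p_j)\big\|,\qquad
\delta'=2\min_{s\in E}\max_{0\leq i<n}\big\|p_{i+1}-p_i-s\big\|.$$
Let $D(E)$ be the supremum, over all $n\geq2$, $t\in E$ and 1-dense sets $X_1,\ldots,X_{n-1}$, of the infimum of $\delta$ over these walks.
Define $D'(E)$ in the same way from $\delta'$, and write $D_d$ and $D_d'$ when the norm is Euclidean.
Choosing $p_i$ within distance 1 of $it/n$ shows that $D(E)\leq D'(E)\leq4$.

The result of \cite{BG15} gives $D_1=2$.
In \cite{BCKT18} the bound $D_2\geq4\sqrt{2-\sqrt3}$ is proved, a construction for $D_2\geq1+\sqrt2$ is outlined, and it is suggested that the latter value may be sharp.
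That paper also points out the lack of any upper bound below 4, even for the maximum norm.
Cs\'oka \cite{Cs25} then proved $D_d'\leq2\sqrt2$ for all $d$.
As far as we know, the bounds $1+\sqrt2\leq D_d\leq D_d'\leq2\sqrt2$ have not been improved since.
Our main result closes this gap.

\begin{Theorem}\label{thm:main}
For all $d\geq2$ we have $D_d=D_d'=2\sqrt2$.
\end{Theorem}

The construction works for every norm. The \emph{James constant} of $E$ is
$$J(E)=\sup\big\{\min(\|a+b\|,\|a-b\|):\ \|a\|\leq1,\ \|b\|\leq1\big\}.$$
For $d\geq2$ it is known that $\sqrt2\leq J(E)\leq2$ and $J(\ell_q^d)=\max(2^{1/q},2^{1-1/q})$; see \cite{GL90}.

\begin{Theorem}\label{thm:lower}
For every $\eps>0$ there is an $n_0$ with the following property.
If $E$ is a normed space of dimension $d\geq2$, $n\geq n_0$ and $t\in E$, then there are closed 1-dense sets $X_1,\ldots,X_{n-1}\subseteq E$ such that every walk to $t$ through them has $\delta>2J(E)-\eps$.
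In particular, $D(E)\geq2J(E)\geq2\sqrt2$.
\end{Theorem}

Theorem~\ref{thm:main} follows from Theorem~\ref{thm:lower} and the upper bound of \cite{Cs25}.
We also extend that upper bound to other norms, with the optimal constant.

\begin{Theorem}\label{thm:upper}
\begin{enumerate}[(a)]
\item Every normed plane $E$ satisfies $D(E)=D'(E)=2J(E)$.
\item For $d\geq2$ and $2\leq q\leq\infty$ we have $D(\ell_q^d)=D'(\ell_q^d)=2^{2-1/q}$.
\end{enumerate}
\end{Theorem}

Thus no norm has a smaller constant than the Euclidean one, and for the maximum norm the trivial bound 4 is the truth.

We recall two \textbf{equivalent forms} of the problem from \cite{BCKT18,Cs25}.
First, the endpoint is irrelevant: translating each $X_i$ by $\frac in(t'-t)$ changes $t$ to $t'$ and preserves $\delta$ and $\delta'$.
Second, one may take all the $X_i$ equal, as in the abstract.
Indeed, given 1-dense sets $X_i$ and $t=\zero$, put $R=4n+1$ and take $w$ with $\|w\|>2R+2$.
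Let $X$ agree with $X_i+iw$ on the ball of radius $R$ around $iw$ for $0<i<n$, and let it contain all points outside these balls.
Then $X$ is 1-dense.
A walk to $nw$ through $X$ with $\delta\leq4$ has $\|p_i-iw\|\leq4n$, so $(p_i-iw)_i$ is a walk to $\zero$ through the $X_i$ with the same discrepancy.

We will obtain Theorem~\ref{thm:lower} by projection from the following planar statement.
For $\alpha,\beta\in[0,1]$ put
$$a=(\alpha,\beta),\qquad b=(1-\alpha,\beta-1),\qquad P=\{a,-a,b,-b\}.$$
The Euclidean case needs only $\alpha=\beta=1/2$, when $P$ is the vertex set of a unit square.

\begin{Theorem}\label{thm:planar}
Let $1/\eta$ be a positive integer. There is an $n_0=n_0(\eta)$ such that for all $\alpha,\beta\in[0,1]$, $n\geq n_0$ and $t\in\R^2$ there are closed sets $X_1,\ldots,X_{n-1}\subseteq\R^2$, each meeting every translate of $P$, such that every walk to $t$ through them has $\delta>2-4\eta$ in the maximum norm.
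\end{Theorem}

\section{Proof of the main result}

We write $B(c,r)$ for the closed ball, and $B(H,r)$ for the set of points at distance at most $r$ from a set $H$.
Until the end of the proof of Theorem~\ref{thm:planar} we work in $\R^2$ with the maximum norm, so balls are squares, and $\eta,\alpha,\beta$ are fixed.
The \emph{moat} of a closed set $H$ is $\{x:0<\dist(x,H)<1\}$.
We call $H$ \emph{admissible} if its moat contains no translate of $P$.

Here is the plan.
If $\delta\leq2-4\eta$, then all steps of the walk are at distance less than $1-\eta$ from a single velocity, taken from a fixed finite list $v_1,\ldots,v_M$.
For each $j$ we build an admissible set $H_j$ that drifts with velocity $v_j$, spreads slowly, and contains the endpoint at time $n$.
A walk belonging to $v_j$ cannot jump over the moat of $H_j$.
We keep the $M$ moats apart by making the sets nested.
The set $H_j$ consists of squares placed like the white fields of a chessboard, on a much finer scale than $H_{j-1}$.
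A square is deleted when it comes close to the boundary of $H_{j-1}$, and it is later regrown from a neighbor.
Growing squares meet only corner to corner, and this keeps $H_j$ admissible.
The four-point configuration at such a meeting appears in the examples of \cite{BCKT18}, and it is the extremal case of the convex hull lemma in \cite{Cs25}.

For $L\geq100$ let $\omega=\alpha-\beta\in[-1,1]$ and
$$u=(L+\omega,L-\omega),\qquad u'=(L-\omega,-L-\omega),\qquad Z=Z(L)=\Z u+\Z u'.$$
The points of $Z+(u+u')/2$ are called \emph{sites}.
Two sites are \emph{neighbors} if they differ by $\pm u$ or $\pm u'$.
Define a second norm by $N(\xi u+\xi'u')=|\xi|+|\xi'|$.
Since $\xi u+\xi'u'=L(\xi+\xi',\xi-\xi')+\omega(\xi-\xi',-\xi-\xi')$, we have
\begin{equation}\label{eq:norms}
(L-1)N(x)\leq\|x\|\leq(L+1)N(x).
\end{equation}
So distinct points of $Z\cup(Z+(u+u')/2)$ are at distance at least $L-1$.
For every $x$ there are $z\in Z$ and a site $c$ with $N(x-z)+N(x-c)=1$: by symmetry we may assume $0\leq\xi,\xi'\leq1/2$, and then $z=\zero$ and $c=(u+u')/2$ will do.
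Hence
\begin{equation}\label{eq:cover}
\dist(x,Z)\geq31\quad\Longrightarrow\quad\|x-c\|\leq L-30\ \text{ for some site }c.
\end{equation}

\begin{Lemma}\label{lem:admissible}
Every square of radius at least $1$ is admissible.
So is every union of squares $B(c,\lambda_c)$, where $c$ runs over a set of sites and $1\leq\lambda_c\leq L-10$.
\end{Lemma}
\begin{proof}
Fix $m\in\R^2$, and call a square \emph{near} if its distance from $m$ is less than 2.
The other squares are at distance at least 1 from $m+P$.
So it suffices to find a point of $m+P$ that lies in a near square or is at distance at least 1 from all near squares.
In the second statement, the centers of two near squares are at distance less than $2L-16$, so they are neighbors by \eqref{eq:norms}.
No three sites are pairwise neighbors, so there are at most two near squares.

The rotation $(x_1,x_2)\mapsto(-x_2,x_1)$ sends $u'$ to $u$ and $u$ to $-u'$.
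It turns $P$ into the set with parameters $(1-\beta,1-\alpha)$, which have the same difference $\omega$.
Thus we are free to rotate by multiples of $90^\circ$.

Suppose that the near squares are $B(c,\lambda)$ and $B(c',\lambda')$. We may assume $c'=c+u$.
As $m$ is within $L-8$ of both centers, $c\leq m\leq c'$ coordinatewise.
Put $z=m-a-c$ and $z'=c'-m-a$. All coordinates of $z$ and $z'$ are at least $-1$.
Therefore $m-a\in B(c,\lambda)$ or $m+a\in B(c',\lambda')$, unless
$$\max(z_1,z_2)>\lambda\qquad\text{and}\qquad\max(z_1',z_2')>\lambda'.$$
Assume these two inequalities.
Both coordinates of $z+z'=u-2a$ equal $L-\alpha-\beta$, so $z_1-z_2=z_2'-z_1'$.
Recall that $a_1+b_1=a_2-b_2=1$.
If $z_1\geq z_2$, then
$$(m+b-c)_1=z_1+1>\lambda+1,\qquad(c'-m-b)_2=z_2'+1>\lambda'+1,$$
so $m+b$ is at distance more than 1 from both squares.
If $z_1<z_2$, then the same holds for $m-b$, because
$$(m-b-c)_2=z_2+1>\lambda+1,\qquad(c'-m+b)_1=z_1'+1>\lambda'+1.$$
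If there is just one near square $B(c,\lambda)$, rotate so that $m\geq c$ and repeat this argument without $c'$.
This also proves the first statement.
\end{proof}

The next lemma constructs one moving set inside a prescribed moving region $G$.
Time is a continuous parameter $\tau\geq0$.
A \emph{$(v,\kappa)$-path} is a map $\gamma\colon[0,\tau_0]\to\R^2$ such that $\gamma(\tau)-\tau v$ is $\kappa$-Lipschitz.

\begin{Lemma}\label{lem:moving}
Let $v\in\R^2$, $L\geq100$ and $T=2L/\eta$, and let $G(\tau)\subseteq\R^2$ be arbitrary sets.
There are closed admissible sets $H(\tau)$ with the following properties.
\begin{enumerate}[(i)]
\item $H(\tau+\theta)\subseteq B\big(H(\tau)+\theta v,\eta\theta\big)$ for all $\tau,\theta\geq0$.
\item $B(H(\tau),10)\subseteq G(\tau)$ for all $\tau$, and $\dist(\zero,H(0))\geq1$.
\item Let $\gamma\colon[0,\tau_0]\to\R^2$ be a $(v,\eta/10)$-path such that $B(\gamma(\tau)+\theta v,4L)\subseteq G(\tau+\theta)$ whenever $0\leq\tau\leq\tau_0$ and $0\leq\theta\leq T$.
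If $\dist(\gamma(\tau_0),Z+\tau_0v)\geq31$, then $\gamma(\tau_0)\in H(\tau_0)$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Translating by $-\tau v$ at time $\tau$, we may assume $v=\zero$.
Divide time into rounds $I_k=[kT,(k+1)T)$ for $k\geq0$.
Call a site $c$ \emph{safe} in round $k$ if $B(c,L)\subseteq G(\tau)$ for all $\tau\in I_k$.
Let $S_{-1}$ be the set of all sites.
Let $S_k$ consist of the sites that are safe in round $k$ and either belong to $S_{k-1}$ or have a neighbor in $S_{k-1}$.

For $\tau\in I_k$, the set $H(\tau)$ is a union of squares, one for each $c\in S_k$.
In the first half of the round they are as follows.
\begin{itemize}
\item If $c\in S_{k-1}$, we use the fixed square $B(c,L-30)$.
\item If $c\notin S_{k-1}$, we choose a neighbor $c^-\in S_{k-1}$. We use a square of radius 1 whose center moves uniformly from $c^*=c+\frac{20}{L}(c^--c)$ to $c$.
\end{itemize}
In the second half all centers stay at their sites, and each radius grows linearly, tending to $L-10$ at the end of the round.

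Note that $\|c^*-c\|\leq21$ and $\|c^*-c^-\|\leq L-19$.
A moving square therefore stays in $B(c,22)$, and its distance from every other square is at least $(L-1)-22-(L-30)=7$.
So a point within distance 2 of a moving square is not within distance 2 of any other square, and Lemma~\ref{lem:admissible} shows that $H(\tau)$ is always admissible.

Half a round lasts $L/\eta$, so centers move and radii grow at speed at most $\eta$.
Also $B(c^*,1)\subseteq B(c^-,L-10)$, so $H((k+1)T)$ lies in $\bigcup_{c\in S_k}B(c,L-10)$, the limiting set of round $k$.
This proves (i).
The square belonging to $c$ always lies in $B(c,L-10)$.
This gives (ii), since $c$ is safe and $\|c\|\geq L-1$.

For (iii), observe that $\gamma$ moves by at most $2L/5$ in time $2T$, hence by at most 1 in the norm $N$.
We claim that if $0\leq kT\leq\tau_0$, then every site $c$ with $N(c-\gamma(kT))\leq2$ belongs to $S_k$.
Such a site is safe in round $k$, as $B(c,L)\subseteq B(\gamma(kT),4L)$.
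This settles $k=0$.
For $k\geq1$ we have $N(c-\gamma((k-1)T))\leq3$.
If this quantity exceeds 2, then one of the two coordinates of the difference in the basis $u,u'$ exceeds 1 in absolute value, and passing to a suitable neighbor of $c$ decreases the quantity by 1.
By induction $c$ or a neighbor of $c$ is in $S_{k-1}$, and the claim follows.

Now let $\tau_0\in I_k$. By \eqref{eq:cover} there is a site $c$ with $\|\gamma(\tau_0)-c\|\leq L-30$, and then $N(\gamma(\tau_0)-c)\leq1$.
The claim gives $c\in S_k\cap S_{k-1}$.
Thus $\gamma(\tau_0)\in B(c,L-30)\subseteq H(\tau_0)$.
\end{proof}

The paths required in (iii) will come from repeated detours around sparse sets.

\begin{Lemma}\label{lem:detour}
Let $\kappa,R>0$ and $A=16+40/\kappa$.
Let $Y\subseteq\R^2$ be a set whose points are at pairwise distance at least $AR$.
Let $\gamma\colon[0,\tau_0]\to\R^2$ be a $(w,\eta/2)$-path, where $\eta\leq\|w\|\leq4$, and assume $\dist(\gamma(\tau_0),Y)\geq AR$.
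Then there is a map $\tilde\gamma$ with $\tilde\gamma(\tau_0)=\gamma(\tau_0)$ such that $\tilde\gamma-\gamma$ is $\kappa$-Lipschitz, and for all $\tau\in[0,\tau_0]$
$$\|\tilde\gamma(\tau)-\gamma(\tau)\|\leq8R,\qquad\dist(\tilde\gamma(\tau),Y)\geq R.$$
\end{Lemma}
\begin{proof}
We may assume $|w_1|=\|w\|$.
Then $\gamma$ is 5-Lipschitz, and between any two times its second coordinate changes by at most three times as much as its first coordinate.
Let $Y'$ be the set of those $y\in Y$ whose distance from the image of $\gamma$ is less than $R$.
It follows that
\begin{equation}\label{eq:hit}
y\in Y'\ \text{ and }\ |\gamma_1(\tau)-y_1|<R\quad\Longrightarrow\quad\|\gamma(\tau)-y\|<7R.
\end{equation}
Put $R'=7R+40R/\kappa=AR-9R$.
Let $\phi$ equal $8R$ on $[0,7R]$, vanish on $[R',\infty]$, and be linear in between, with slope $-\kappa/5$.
Define $h(\tau)=\phi(\dist(\gamma(\tau),Y'))$ and $\tilde\gamma=\gamma+(0,h)$.
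Then $h$ is $\kappa$-Lipschitz, $0\leq h\leq8R$, and $h(\tau_0)=0$.

Suppose that $\|\tilde\gamma(\tau)-y\|<R$ for some $y\in Y$.
If $y\in Y'$, then \eqref{eq:hit} gives $h(\tau)=8R$ and $\tilde\gamma_2(\tau)-y_2>R$, a contradiction.
If $y\notin Y'$, then $h(\tau)>0$, so $\|\gamma(\tau)-y'\|<R'$ for some $y'\in Y'$.
Since $\|\gamma(\tau)-y\|<9R$, we get $\|y-y'\|<AR$, which is again a contradiction.
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{thm:planar}.}
As the endpoint is irrelevant, it suffices to treat one $t$ of our choice for each $n$.
Let $v_1,\ldots,v_M$ be the points of $\eta\Z^2\cap[-2,2]^2$, and set
$$\kappa=\frac{\eta}{10M},\qquad A=16+\frac{40}{\kappa},\qquad C=3A,\qquad L_j=C^{(M+1)(M+1-j)}\quad(1\leq j\leq M+1).$$
Thus $C\geq1200/\eta$, $L_j=C^{M+1}L_{j+1}$ and $L_{M+1}=1$. We take $n_0=L_1$.
For $1\leq i\leq M$ let $Z_i=Z(L_i)$ and $d_i(x,\tau)=\dist(x,Z_i+\tau v_i)$. For $0\leq j\leq M$ let
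$$G_j(\tau)=\big\{x:\ d_i(x,\tau)\geq C^jL_{i+1}\ \text{ for all }1\leq i\leq j\big\}.$$
In particular, $G_0(\tau)=\R^2$.
For $1\leq j\leq M$, let $H_j(\tau)$ be the sets given by Lemma~\ref{lem:moving} for $v=v_j$, $L=L_j$ and $G=G_{j-1}$.

\medskip
\textit{Claim.} $G_j(\tau_0)\subseteq H_j(\tau_0)$ for all $1\leq j\leq M$ and $\tau_0\geq0$.

\textit{Proof of Claim.}
Let $x\in G_j(\tau_0)$, and start with the straight path $\gamma(\tau)=x+(\tau-\tau_0)v_j$.
For $i=1,\ldots,j-1$ in turn, modify $\gamma$ by applying Lemma~\ref{lem:detour} to $\gamma(\tau)-\tau v_i$, with
$$w=v_j-v_i,\qquad Y=Z_i,\qquad R=R_i=3C^{j-1}L_{i+1}.$$
The hypotheses hold. Indeed, $AR_i=C^jL_{i+1}$ is at most $d_i(x,\tau_0)$, and it is also at most $L_i/C\leq L_i-1$.
Moreover, $M\kappa=\eta/10$, so $\gamma$ remains a $(v_j,\eta/10)$-path throughout.
The modifications after the $i$th one move $\gamma$ by at most $8\sum_{i<k<j}R_k\leq R_i/3$.
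So the final path ends at $x$ and satisfies
$$d_i(\gamma(\tau),\tau)\geq2C^{j-1}L_{i+1}\qquad(1\leq i<j,\ 0\leq\tau\leq\tau_0).$$
Let $0\leq\theta\leq2L_j/\eta$ and $y\in B(\gamma(\tau)+\theta v_j,4L_j)$. For $1\leq i<j$ we obtain
$$d_i(y,\tau+\theta)\geq d_i(\gamma(\tau),\tau)-4L_j-4\theta\geq2C^{j-1}L_{i+1}-12L_j/\eta\geq C^{j-1}L_{i+1},$$
using $j\geq2$ and $L_{i+1}\geq L_j$. Thus $y\in G_{j-1}(\tau+\theta)$, which also holds trivially if $j=1$.
Finally, $d_j(x,\tau_0)\geq C\geq31$.
Lemma~\ref{lem:moving}(iii) gives $x\in H_j(\tau_0)$, proving the claim.

\medskip
By the claim and Lemma~\ref{lem:moving}(ii), the sets are nested with room to spare:
\begin{equation}\label{eq:nested}
B(H_j(\tau),10)\subseteq H_{j-1}(\tau)\qquad(2\leq j\leq M).
\end{equation}
Let $X_i$ be the complement of the union of the moats of $H_1(i),\ldots,H_M(i)$. This is a closed set.
Consider a translate $P'$ of $P$ that meets one of these moats, and let $j$ be the largest index of a moat that it meets.
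Then $P'\subseteq B(H_j(i),3)$.
By \eqref{eq:nested}, $P'$ lies in $H_k(i)$ for all $k<j$, so it meets no other moat.
Since $H_j(i)$ is admissible, $P'$ meets $X_i$.
Hence $X_i$ meets every translate of $P$.

Next we choose the endpoint. Let $n\geq n_0$, $\rho_i=2C^ML_{i+1}=2L_i/C$ and $x_0=\zero$.
The points of $Z_i$ are at least $2\rho_i$ apart.
So for $i=1,\ldots,M$ we can pick $x_i\in B(x_{i-1},\rho_i)$ with $d_i(x_i,n)\geq\rho_i$, moving straight away from the nearest point of $Z_i+nv_i$ if necessary.
Put $t=x_M$. As $\sum_{k>i}\rho_k\leq\rho_i/2$, we have $t\in G_M(n)$ and $\|t\|\leq2\rho_1\leq n$.
By the claim and \eqref{eq:nested}, $t\in H_j(n)$ for every $j$.

Suppose now that $(p_0,\ldots,p_n)$ is a walk to $t$ through the $X_i$ with $\delta\leq2-4\eta$.
Its steps lie in a square $B(s,1-2\eta)$.
Their average $t/n$ lies there too, so $\|s\|\leq2$.
Choose $j$ with $\|s-v_j\|\leq\eta/2$. Then every step is in $B(v_j,1-3\eta/2)$.
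We start with $\dist(p_0,H_j(0))\geq1$.
If $\dist(p_{i-1},H_j(i-1))\geq1$, then Lemma~\ref{lem:moving}(i) yields
$$\dist(p_i,H_j(i))\geq1-(1-3\eta/2)-\eta>0.$$
For $i<n$ the point $p_i$ is not in the moat of $H_j(i)$, so this distance is in fact at least 1, and the induction continues.
For $i=n$ we get $t\notin H_j(n)$, a contradiction.
\qed
\bigskip

\noindent\textbf{Proof of Theorem~\ref{thm:lower}.}
Let $\|\cdot\|$ now denote the norm of $E$.
Choose $x,y$ in the open unit ball with $\lambda=\min(\|x+y\|,\|x-y\|)>\max(1,J(E)-\eps/4)$.
Let $f_1,f_2$ be linear functionals of norm 1 with $f_1(x+y)=\|x+y\|$ and $f_2(x-y)=\|x-y\|$, and define $\pi\colon E\to\R^2$ by
$$\pi(z)=\left(\frac{f_1(z)}{\|x+y\|},\ \frac{f_2(z)}{\|x-y\|}\right).$$
Then $\lambda\|\pi(z)\|_\infty\leq\|z\|$.
If we write $\pi(x)=(\alpha,\beta)$, then $\pi(y)=(1-\alpha,\beta-1)$.
These four coordinates have absolute value at most 1, so $\alpha,\beta\in[0,1]$.

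Apply Theorem~\ref{thm:planar} with $\eta\leq\min(\eps/16,1/4)$ and endpoint $\pi(t)$.
Each closed set $\pi^{-1}(X_i)$ contains one of $z\pm x$, $z\pm y$ for every $z\in E$, so it is 1-dense.
A walk to $t$ through these sets projects to a walk to $\pi(t)$ through the $X_i$.
Its discrepancy in $E$ is therefore greater than $\lambda(2-4\eta)\geq2\lambda-8\eta>2J(E)-\eps$.
\qed

\section{Upper bounds for other norms}

The first lemma is the fixed point argument of \cite{Cs25}, stated for a general norm.
There it is applied with a weighted centroid as the map $g_i$. For other norms we need different maps.

\begin{Lemma}\label{lem:fixed}
Let $r\geq1$ and $X_1,\ldots,X_{n-1}\subseteq E$. Assume that there are continuous maps $g_i\colon E\to E$ such that
\begin{equation}\label{eq:selection}
B(g_i(c),1)\subseteq\bigcup_{x\in X_i\cap B(c,1)}B(x,r)\qquad\text{for all }c\in E.
\end{equation}
Then some walk to $\zero$ through the $X_i$ has $\delta'\leq2r$.
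\end{Lemma}
\begin{proof}
For $s\in E$ let $m_0=\zero$, $m_i=g_i(m_{i-1}+s)$ for $0<i<n$, and $m_n=m_{n-1}+s$.
By \eqref{eq:selection} we have $\|g_i(c)-c\|\leq r+1$.
So the continuous map $s\mapsto s-m_n/n$ takes its values in $B(\zero,r+1)$, and Brouwer's theorem gives an $s$ with $m_n=\zero$.

Set $p_n=\zero$. We choose the other points backwards, maintaining $p_{i+1}-s\in B(m_i,1)$, which holds for $i=n-1$.
If it holds for some $i\geq1$, then \eqref{eq:selection} provides $p_i\in X_i\cap B(m_{i-1}+s,1)$ with $\|p_{i+1}-p_i-s\|\leq r$, and it holds for $i-1$.
For $i=0$ it says that $\|p_1-p_0-s\|\leq1$, where $p_0=\zero$.
\end{proof}

Given $r$ and a finite set $Y\subseteq E$, consider the bounded open sets
$$U(Y)=\bigcup_{x\in Y}\inte B(x,r),\qquad W(Y)=\{m\in E:\ B(m,1)\subseteq U(Y)\}.$$

\begin{Lemma}\label{lem:twoballs}
Let $E$ be a smooth and strictly convex normed plane, and let $r>J(E)$.
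If $\|x-x'\|\leq2$, then $x$ and $x'$ are joined by a path in $W(\{x,x'\})$.
\end{Lemma}
\begin{proof}
We may assume $x'=-x$, so $\|x\|\leq1$.
By symmetry it suffices to show that $\zero$ and $x$ lie in the same component of $W(\{x,-x\})$.
Fix $J(E)<r'<r$.
The definition of $J(E)$ gives $B(\zero,1)\subseteq B(x,r')\cup B(-x,r')$.
Hence $V=B(\zero,1)\cup B(x,r')$ is contained in $U(\{x,-x\})$.
Let $Q$ be the component of $\zero$ in the compact set $\{m:B(m,1)\subseteq V\}$, let $m$ be a point of $Q$ closest to $x$, and put $w=m-x$.
Then $\|w\|\leq1$. We need $w=\zero$, so suppose otherwise.

Let $S$ be the unit circle, and let $\nu(y)$ be the derivative of the norm at $y\neq\zero$.
The map $\nu$ restricts to an odd homeomorphism from $S$ to the dual unit circle.
Consider
$$\Gamma=\{y\in S:\ \|w+y\|\geq r'\}.$$
This set contains no antipodal pair, since $r'>J(E)$.
Away from $\pm w/\|w\|$, the function $y\mapsto\|w+y\|$ has no critical point on $S$: at such a point $\nu(w+y)=\pm\nu(y)$, so $w$ would be parallel to $y$.
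Thus the function is monotone on both half-circles from its maximum point $w/\|w\|$ to $-w/\|w\|$.
Consequently $\Gamma$ is empty or a closed arc containing $w/\|w\|$.
In the latter case $\nu(\Gamma)$ is a closed arc without an antipodal pair, so it lies in an open half-plane bounded by a line through the origin.
In both cases there is a vector $e$ with $\nu(w)(e)<0$ and $\nu(y)(e)<0$ for all $y\in\Gamma$.

For all small $\theta>0$, each $y\in B(\zero,1)$ satisfies $\|y+\theta e\|\leq1$ or $\|w+y+\theta e\|\leq r'$.
Indeed, the first inequality holds near every interior point and near every point of $\Gamma$, the second holds near every point of $S\setminus\Gamma$, and $B(\zero,1)$ is compact.
Hence $B(m+\theta e,1)\subseteq B(m,1)\cup B(x,r')\subseteq V$ for all small $\theta\geq0$, and so $m+\theta e\in Q$.
But $\|w+\theta e\|<\|w\|$ for small $\theta>0$, contrary to the choice of $m$.
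\end{proof}

For $\ell_q^d$ we use the following inequality.
Proving estimates of this kind by interpolation is a classical method; see \cite{WW75}, and see \cite{Iv15} for applications to convex hulls in $\ell_q$.

\begin{Lemma}\label{lem:lq}
Let $2\leq q<\infty$ and $\psi(x)=\sgn(x)|x|^{q/2}$.
If $\xi$ is a real random variable with finitely many values and $\Ex\psi(\xi)=0$, then for all $c,y\in\R$
$$\Ex|\xi-y|^q\leq2^{q-2}\big(\Ex|\xi-c|^q+|y|^q\big).$$
\end{Lemma}
\begin{proof}
The law of $\xi$ is a convex combination of laws with $\Ex\psi=0$ supported on at most two points, and the case $\xi=0$ is trivial.
After scaling, we may thus assume that $\xi$ takes the values $\sigma^2$ and $-\rho^2$ with probabilities proportional to $\rho^q$ and $\sigma^q$, where $\sigma,\rho>0$ and $\sigma^2+\rho^2=1$.
Let $e=(\sigma,\rho)$ and $e'=(-\rho,\sigma)$.
Since $\sigma\rho e+ye'=\big(\rho(\sigma^2-y),\sigma(\rho^2+y)\big)$, the required inequality reads
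\begin{equation}\label{eq:twopoint}
\|\sigma\rho e+ye'\|_q^q\leq2^{q-2}\big(\|\sigma\rho e+ce'\|_q^q+\|ye'\|_q^q\big).
\end{equation}
The linear map $\Phi(z,z')=\langle z,e\rangle e+\langle z',e'\rangle e'$ from $\R^2\times\R^2$ to $\R^2$ has the matrix
$$\begin{pmatrix}\sigma^2&\sigma\rho&\rho^2&-\sigma\rho\\ \sigma\rho&\rho^2&-\sigma\rho&\sigma^2\end{pmatrix}.$$
Over the real or the complex numbers, its norm is 1 from $\ell_2^4$ to $\ell_2^2$, and $1+2\sigma\rho\leq2$ from $\ell_\infty^4$ to $\ell_\infty^2$.
By the Riesz--Thorin theorem, its norm from $\ell_q^4$ to $\ell_q^2$ is at most $2^{1-2/q}$.
Applying $\Phi$ to $(\sigma\rho e+ce',\,ye')$ gives \eqref{eq:twopoint}.
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{thm:upper}.}
The lower bounds come from Theorem~\ref{thm:lower}.
For the upper bounds we may take $t=\zero$, and we construct a map $g$ as in Lemma~\ref{lem:fixed} for each 1-dense set $X$.

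(a) Let $0<\eps<1/2$.
Choose a smooth and strictly convex norm $|\cdot|$ such that $(1-2\eps)\|x\|\leq|x|\leq(1-\eps)\|x\|$ for all $x$.
Its James constant is less than $r=J(E)/(1-2\eps)+\eps$.
We now work in this norm, so every point is within distance $1-\eps$ of $X$.

Triangulate the plane with congruent triangles of diameter at most $\eps$.
At each vertex $c$, let $g(c)$ be a point of $X\cap B(c,1-\eps)$.
If the ends of an edge are mapped to $x$ and $x'$, extend $g$ to this edge by a path in $W(\{x,x'\})$, using Lemma~\ref{lem:twoballs}.
Now let $\Delta$ be a triangle, and let $Y$ be the image of its vertex set.
Then $g(\partial\Delta)\subseteq W(Y)$, and $Y\subseteq X\cap B(c,1)$ for every $c\in\Delta$.
The bounded set $U(Y)$ is star-shaped about any such $c$, so its complement is connected.
Hence the complement of $W(Y)$, which equals $(\R^2\setminus U(Y))+B(\zero,1)$, is connected as well.
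The components of a bounded open planar set with connected complement are simply connected.
So $g$ extends to a continuous map $\Delta\to W(Y)$.
The resulting map satisfies \eqref{eq:selection}.
Lemma~\ref{lem:fixed} gives $D'(E)\leq2r/(1-2\eps)$, and we let $\eps\to0$.

(b) For $q=\infty$ the bound is the trivial one, so let $q<\infty$.
Take a locally finite partition of unity $(\varphi_x)_{x\in X}$ such that $\varphi_x$ vanishes outside $B(x,1)$.
Define the $k$th coordinate of $g(c)$ as the unique root $m$ of
$$\sum_{x\in X}\varphi_x(c)\,\psi(x_k-m)=0.$$
The left-hand side is continuous in $(c,m)$ and strictly decreasing in $m$, so $g$ is continuous.
Let $\|y\|_q\leq1$.
Apply Lemma~\ref{lem:lq} in each coordinate to $\xi=x_k-g(c)_k$, where $x$ is chosen with probability $\varphi_x(c)$.
Summing over $k$ gives
$$\sum_{x\in X}\varphi_x(c)\,\|x-g(c)-y\|_q^q\leq2^{q-2}\Big(\sum_{x\in X}\varphi_x(c)\,\|x-c\|_q^q+\|y\|_q^q\Big)\leq2^{q-1}.$$
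Hence $g(c)+y$ is within distance $2^{1-1/q}$ of some $x\in X\cap B(c,1)$.
So \eqref{eq:selection} holds with $r=2^{1-1/q}$, and Lemma~\ref{lem:fixed} completes the proof.
\qed
\bigskip

With our definition of $J$ we have $J(\R)=1$, so the value $D_1=2$ from \cite{BG15} also fits the formula $D=2J$.
We have not determined $D(E)$ for general norms in dimension $d\geq3$.
For $\ell_q^d$ with $1<q<2$ and $d\geq3$, for instance, the results above give only $2^{1+1/q}\leq D\leq D'\leq4$.

\end{document}
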